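\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\length}{length}

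\title[Rigidity under arbitrary complex deformations]{Rigidity of two projective symmetric manifolds of Picard number 1 under arbitrary complex deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Fu and Li proved that the symmetric manifold $X(\bA)$ of a complex composition algebra $\bA$ is rigid in smooth projective families. We remove the projectivity assumption for $\bA=\bC$ and $\bA=\bC\oplus\bC$, that is, for the smooth hyperplane sections of $\Lag(3,6)$ and $\Gr(3,6)$. If one of them occurs in a connected family of compact complex manifolds, K\"ahler or not, then all members of the family are isomorphic to it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All manifolds in this paper are complex, and a \emph{smooth family} is a proper holomorphic submersion onto a connected manifold. Given a compact manifold $X$, one asks whether a smooth family with one fiber isomorphic to $X$ can have any other fiber. Siu \cite{Siu} showed that it cannot when $X$ is a projective space, and Hwang \cite{Hw} did the same for hyperquadrics of dimension at least $3$. For K\"ahler families, Hwang and Mok treated rational homogeneous varieties of Picard number $1$ by means of varieties of minimal rational tangents (VMRT); see \cite{HM} and the references there.

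Let $\bA$ be one of the complex composition algebras $\bC$, $\bC\oplus\bC$, $\mathbb H_\bC$, $\mathbb O_\bC$, and let $X(\bA)$ be the smooth equivariant completion of Picard number $1$ of $\SL_3(\bA)/\SO_3(\bA)$. By Ruzzi \cite{R}, it is a smooth hyperplane section of
$$\Lag(3,6),\quad \Gr(3,6),\quad \mathbb S_6,\quad E_7/P_7,$$
respectively. After earlier work of Kim and Park \cite{KP1}, the following was obtained.

\begin{thm}[Chen--Fu--Li {\cite[Theorem 1.2]{CFL}}]\label{t.CFL}
If one fiber of a smooth projective family is isomorphic to $X(\bA)$, then all fibers are.
\end{thm}

Since then, Kim and Park \cite{KP2} have proved the analogous statement for the double Cayley Grassmannian, and Liu \cite{Liu} has studied projective manifolds having the same VMRT as a symmetric manifold. These results also assume projectivity. Our main result dispenses with that assumption for the first two algebras.

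\begin{thm}\label{t.main}
Let $\bA=\bC$ or $\bC\oplus\bC$. If one fiber of a smooth family of compact complex manifolds is isomorphic to $X(\bA)$, then all fibers are. No fiber is assumed to be K\"ahler.
\end{thm}

We expect the same for $\mathbb H_\bC$ and $\mathbb O_\bC$, but we do not prove it. Our argument uses tautological bundles of rank $3$ in Lemma~\ref{l.stable}, and the fact that the Fano index is at most $5$ in Section~\ref{s.large}.

A smooth limit $M$ of $X(\bA)$ is a Moishezon manifold. It could contain curves of zero or negative anticanonical degree, so lines could break in the limit, and VMRT theory is not available. We proceed as follows. Geometric invariant theory gives a meromorphic map from $M$ to the ambient Grassmannian. If $M\not\simeq X(\bA)$, this map produces an action of a vector group on $M$ whose orbits have a rather positive tangent sheaf. Translating rational curves by this action, we obtain rational surfaces in $M$. These are controlled by the topological fact that $\ch_2(M)$ is a known multiple of $c_1(M)^2$. We show that one of them must be the image of a holomorphic map $\bP^2\to M$, and that the Riemann--Roch formula forbids such a map.

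Several ingredients have predecessors. Limits of vector fields are used in \cite{Siu,Hw}. Our choice of the meromorphic map is an analogue of Langton's semistable reduction \cite{La}. The relation between $\ch_2$ and rational surfaces goes back to de Jong and Starr \cite{dJS}, and Lemma~\ref{l.ruled} rests on Bogomolov's inequality. The plan of first finding a vector group and then passing to surfaces parallels \cite{FL,CFL}, although the groups and surfaces here are different.

\section{Specializations of $X(\bA)$}

\subsection{The symmetric variety and its ambient Grassmannian}

From now on $a=\dim\bA\in\{1,2\}$ and $X=X(\bA)$. Let $J$ be the Jordan algebra of Hermitian $3\times3$ matrices over $\bA$. Write $\com(A)$ for the comatrix, and put
$$\langle A,B\rangle=\tr(A\circ B),\qquad A\times B=\com(A+B)-\com(A)-\com(B).$$
Let $V=\bC\oplus J\oplus J\oplus\bC$, with coordinates $(\alpha,A,B,\gamma)$, and let $Z\subset\bP V$ be the closure of the set of points $[1:A:\com(A):\det(A)]$. This is $\Lag(3,6)$ or $\Gr(3,6)$ in its Pl\"ucker embedding, homogeneous under $G=\Sp_6$ or $\SL_6$. We denote its tautological subbundle and quotient bundle by $U$ and $Q$. The $G$-translates of $\alpha$ and their nonzero multiples will be called \emph{Schubert forms}. We use the following standard facts (see \cite{LM}).

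\begin{enumerate}[label={\rm(Z\arabic*)}]
\item The space $V$ has an invariant symplectic form, for which the affine tangent bundle $\widehat T\subset V\otimes\cO_Z$ is Lagrangian.
\item For $Y\in J$, the group $G$ contains the \emph{translation} sending $(\alpha,A,B,\gamma)$ to
$$\bigl(\alpha,\ A+\alpha Y,\ B+A\times Y+\alpha\com Y,\ \gamma+\langle B,Y\rangle+\langle A,\com Y\rangle+\alpha\det Y\bigr).$$
It also contains the \emph{opposite translation}, obtained by reversing the order of the four coordinates.
\item A Schubert form cuts out a divisor $\{U\cap W\ne0\}$ with $\dim W=3$, which is smooth exactly where $\dim U\cap W=1$. The smooth locus of $Z\cap\{\alpha=0\}$ is mapped by $[A]$ onto the Severi variety $\bA\bP^2\subset\bP J$. Each fiber is an orbit of the translations, whose stabilizer is the affine tangent space of $\bA\bP^2$ at $[A]$.
\item Up to $G$ and scalars, a nonzero linear form on $V$ is a Schubert form or one of
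$$\alpha-\gamma,\qquad \tr(A),\qquad \langle A,\operatorname{diag}(1,1,0)\rangle .$$
The first of these defines $X$.
\end{enumerate}

The variety $Z$ has dimension $3a+3$ and index $2a+2$. By (Z1) we have $\ch_2(\widehat T)=0$. Since $\widehat T$ is an extension of $T_Z(-1)$ by $\cO(-1)$, this gives $2\ch_2(T_Z)=aL^2$, where $L$ is the hyperplane class. Hence $X$ has dimension $n=3a+2$ and
\begin{equation}\label{e.chern}
c_1=rL,\qquad 2\ch_2=\kappa L^2,\qquad\text{where }\ r=2a+1,\quad \kappa=a-1 .
\end{equation}
Thus $(n,r,\kappa)$ is $(5,3,0)$ or $(8,5,1)$.

\subsection{The central fiber}

Let $\pi\colon\cX\to\Delta$ be a smooth family over the disc with $\cX_t\simeq X$ for $t\neq0$, and put $M=\cX_0$. We may shrink $\Delta$ and make finite base changes.

\begin{lem}\label{l.central}\leavevmode
\begin{enumerate}
\item The manifold $M$ is Moishezon. There is a line bundle $\cL$ on $\cX$ which restricts to $\cO(1)$ on $\cX_t$ for $t\ne0$, and $L=\cL|_M$ generates $\Pic(M)\simeq\mathbb Z$. The relations \eqref{e.chern} hold on $M$, and every member of $|L|$ is reduced and irreducible.
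\item All irreducible curves $C\subset M$ with $L\cdot C\le0$ lie in a closed analytic subset $\Sigma\subset M$ of codimension at least $2$.
\item If $g\colon\bP^1\to M$ is nonconstant and $\deg g^*L=0$, then $h^0(g^*T_M(-1))\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By semicontinuity $-K_M$ is big, so $M$ is Moishezon and has a Hodge decomposition \cite{DGMS}. As $b_1=0$ and $b_2=1$, the groups $H^1(\cO)$ and $H^2(\cO)$ vanish on $M$, and hence on $\cX$. The exponential sequence and Ehresmann's theorem give the assertions on line bundles and Chern classes. Since $h^0(L)\geq2$, every nonzero effective divisor is a positive multiple of $L$. This gives the last assertion.

(ii) Take a modification $\mu\colon\widetilde M\to M$ with $\widetilde M$ smooth and projective. It is an isomorphism outside a set $\Sigma\subset M$ of codimension at least $2$. If $C\not\subset\Sigma$, the image of a suitable hyperplane section of $\widetilde M$ meets $C$ without containing it. So $L\cdot C>0$.

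(iii) The space $\Hom(\bP^1,\cX)$ has dimension at least $\chi(g^*T_\cX)=n+1$ at $g$. Nearby maps are nonconstant of degree $0$, so their images lie in $\Sigma$. As $\dim\Sigma\le n-2$, those which send $0$ to $g(0)$ form a family of dimension at least $3$ of maps to $M$.
\end{proof}

Degrees of curves and of sheaves on $M$ are measured by $L$; thus $\det\mathcal F=L^{\deg\mathcal F}$. We shall enlarge $\Sigma$ several times, keeping its codimension in $M$ at least $2$. Put $M^\circ=M\setminus\Sigma$ and $\cX^\circ=\cX\setminus\Sigma$.

\subsection{A meromorphic map to the Grassmannian}

\begin{prop}\label{p.map}
There are nonzero linear forms $h_t$ on $V$, holomorphic in $t\in\Delta$, and a meromorphic map over $\Delta$
$$\Phi\colon\cX\dashrightarrow\cX':=\{(z,t)\in Z\times\Delta\mid h_t(z)=0\}$$
with the following properties.
\begin{enumerate}
\item The map $\Phi$ is an isomorphism over $t\ne0$. It is holomorphic on $\cX^\circ$, and $\Phi^*\cO(1)=\cL$ there.
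\item The subspaces of $\bC^6$ parametrized by $\Phi_0(M^\circ)$ have no common nonzero vector and lie in no common hyperplane.
\end{enumerate}
\end{prop}

\begin{proof}
A basis $s_1,\dots,s_l$ of $\pi_*\cL$ embeds $\cX_t$ in $\bP^{l-1}$ for $t\ne0$, and restricts to linearly independent sections on $M$. The closure of the image gives a holomorphic map from $\Delta$ to the Hilbert scheme, which sends $\Delta\setminus\{0\}$ into the orbit of $X$. After a base change, it lifts to a meromorphic map to $\mathrm{GL}_l$. So there are meromorphic functions $w_i\colon\Delta\to V$ such that $[\sum s_iw_i]$ maps $\cX_t$ isomorphically onto a hyperplane section of $Z$ for $t\neq0$.

The vectors $w_i(t)$ span a hyperplane, on which the symplectic form is nonzero. Hence $w(t)=(w_i(t))\in V^{\oplus l}$ is $G$-semistable. We apply semistable reduction in geometric invariant theory (\cite{Se}, see also \cite[Lemma 5.3]{Mu}): after a base change and multiplication by a meromorphic map $\Delta\to G\times\bC^*$, the function $w$ becomes holomorphic with $w(0)$ semistable. Let $\Phi=[\sum s_iw_i]$, and let $h_t$ be an equation of the span of the $w_i(t)$, scaled so that $h_0\ne0$.

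The image of $\Phi_0$ has the same span as the $w_i(0)$. Suppose that all subspaces in this image contain a vector $e_1\neq0$. Take the one-parameter subgroup with weights $(1,0,0,0,0,-1)$ in $\Sp_6$, or $(5,-1,\dots,-1)$ in $\SL_6$. It acts on all $w_i(0)$ with positive weight, contrary to semistability. A common hyperplane is excluded dually. This proves (ii).

In particular $\Phi_0$ is nonconstant. It is given by a subsystem of $|L|$, which has no fixed divisor by Lemma~\ref{l.central}(i). We add its base locus to $\Sigma$.
\end{proof}

\begin{lem}\label{l.stable}
No Schubert form vanishes on $\Phi_0(M^\circ)$, and $\Phi_0^*T_Z$ is semistable of slope $2/3$.
\end{lem}

\begin{proof}
A subsheaf of a trivial bundle has degree at most $0$, with equality only if it is generically a constant subspace. The bundles $\Phi_0^*U$ and $\Phi_0^*Q^*$ have degree $-1$. By Proposition~\ref{p.map}(ii), their nonzero subsheaves have degree at most $-1$. So both are stable.

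If a Schubert form vanishes on the image, some map $\Phi_0^*U\to(\bC^6/W)\otimes\cO$ has a kernel. Its image then has rank at most $2$ and degree at least $0$, so it lies in a constant proper subspace. This contradicts Proposition~\ref{p.map}(ii).

Finally, $T_Z$ is $\operatorname{Sym}^2U^*$ or $U^*\otimes Q$. On a projective modification $\mu\colon\widetilde M\to M$, the function $D\mapsto\deg\mu_*D$ is nonnegative on effective divisors, so it is a movable curve class. Tensor products of sheaves that are semistable for a movable class are semistable \cite[Section 4]{GKP}.
\end{proof}

Let $X'=Z\cap\{h_0=0\}$, which may be singular. Let $\mathfrak g'$ be the Lie algebra of its stabilizer in $G$.

\begin{lem}\label{l.span}
After enlarging $\Sigma$, the following holds for all $x\in M^\circ$. The variety $X'$ is smooth at $\Phi_0(x)$, and its tangent space there is spanned by $\mathfrak g'$ and $d\Phi_0(T_xM)$.
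\end{lem}

\begin{proof}
By Lemma~\ref{l.stable}, we may assume that $h_0$ is one of the three forms displayed in (Z4). In each case $X'\cap\{\alpha\neq0\}$ is smooth and homogeneous, under $\SL_3(\bA)$ in the first case and under translations in the others. It remains to consider a general point $x$ of the prime divisor $\{\Phi_0^*\alpha=0\}$. As this divisor is reduced, $d\alpha$ is nonzero on $d\Phi_0(T_xM)$. So it is enough to show that $X'$ is smooth at $y=\Phi_0(x)$, and that the orbit of $y$ contains a neighborhood of $y$ in $X'\cap\{\alpha=0\}$.

\emph{Case 1: $h_0=\alpha-\gamma$.} Here $X'$ is smooth. The divisors $\{\alpha=0\}$ and $\{\gamma=0\}$ of $Z$ correspond to complementary subspaces $W_1,W_2$, and both are smooth at $y$. Thus $U_y$ meets each $W_i$ in a line. Such a subspace is given by a complete flag in each $W_i$ and an isomorphism between the middle quotients; for $a=1$ the two flags are dual. The group $\SL_3(\bA)$, which is $\SL_3$ or $\SL(W_1)\times\SL(W_2)$, is transitive on these data.

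\emph{Case 2: $h_0=\tr(A)$.} The point $y$ lies in the smooth locus of $Z\cap\{\alpha=0\}$. The hyperplane $\{\tr=0\}$ meets $\bA\bP^2$ transversally, in a single orbit of $\SO_3(\bA)$. By (Z3), transversality implies that $X'$ is smooth at $y$ and that traceless translations are transitive on the fiber through $y$.

\emph{Case 3: $h_0=\langle A,\Lambda\rangle$ with $\Lambda=\operatorname{diag}(1,1,0)$.} Let $Y\in J$ be a traceless matrix of rank one supported in the upper left $2\times2$ block. Then $\com Y=\Lambda\times Y=0$. The opposite translation by $\tau Y$ therefore fixes $h_0$ and changes $\alpha$ into $\alpha+\tau\langle A,Y\rangle$. All nonzero forms in this pencil are Schubert forms, so $\alpha$ and $\alpha+\langle A,Y\rangle$ pull back to distinct prime divisors. The second form does not vanish at $y$, and $y$ lies in the open orbit.
\end{proof}

\subsection{A vector group acting on the central fiber}

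\begin{prop}\label{p.group}
Either $M\simeq X$, or a vector group $N\ne0$ acts faithfully on $M$ with the following properties.
\begin{enumerate}
\item The action on each $\bP H^0(M,-mK_M)$, $m>0$, is unipotent.
\item The image $\cN$ of $N\otimes\cO_M\to T_M$ is killed by $d\Phi_0$.
\item The rank $k$ and the degree $c$ of $\cN$ satisfy $3c\geq2k-1$. In particular $c\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
On $\cX^\circ$, the differential $d\Phi\colon T_{\cX/\Delta}\to\Phi^*T_{\cX'/\Delta}$ is a map of vector bundles, invertible for $t\neq0$. Let $q\geq0$ be the least integer such that $t^q(d\Phi)^{-1}$ is holomorphic.

Assume $q=0$. Let $\mathcal J$ be the bundle of relative $1$-jets of $\cL$, and put $\cE=\Phi^*\widehat T^*$. On $\cX^\circ$ we have exact sequences
$$0\to\cO\xrightarrow{h_t}\cE\to\mathcal J\to0,\qquad 0\to\cE^*\to V^*\otimes\cO\to\cE\to0,$$
the second by (Z1). Let $j\colon\cX^\circ\to\cX$ be the inclusion. Since $\Sigma$ has codimension at least $3$ in $\cX$, the functor $R^1j_*$ vanishes on restrictions of vector bundles \cite{Sch}. The first sequence therefore stays exact under $j_*$, and $j_*\cE$ is locally free. Then the second also stays exact. Hence $V^*\otimes\cO\to\mathcal J$ is surjective on all of $\cX$. Thus $\cL$ defines an immersion on each fiber, $\pi$ is projective, and $M\simeq X$ by Theorem~\ref{t.CFL}.

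Assume $q>0$, and let $\Psi\colon\Phi_0^*T_{X'}\to T_{M^\circ}$ be the restriction of $t^q(d\Phi)^{-1}$. Then
$$\Psi\neq0,\qquad d\Phi_0\circ\Psi=0,\qquad \Psi\circ d\Phi_0=0.$$
For $\eta\in\mathfrak g'$, the vector field $\Psi(\eta)$ extends to $M$ by Hartogs' theorem. Let $N$ be the space of these fields. By Lemma~\ref{l.span} they generate the image of $\Psi$, and (ii) holds.

For a local relative vector field $\eta$ on $\cX'$, put $\hat\eta=t^q(d\Phi)^{-1}\eta$. Then $[\hat\eta_1,\hat\eta_2]=t^q\,\widehat{[\eta_1,\eta_2]}$ vanishes on $M^\circ$. So $N$ is commutative, and integrates to an action of its additive group.

The bundle $\Phi_0^*T_{X'}$ has rank $n$ and degree $r=(2n-1)/3$. Consider a quotient of it of rank $k'$ and degree $c'$. The kernel is a subsheaf of $\Phi_0^*T_Z$, so $r-c'\le\frac23(n-k')$ by Lemma~\ref{l.stable}. This says $3c'\geq2k'-1$, and proves (iii).

Suppose that $N$ has two different weights on $H^0(M,-mK_M)$. The ratio $g$ of corresponding eigenvectors satisfies $\xi g=\lambda(\xi)g$ for all $\xi\in N$, with $\lambda\neq0$. Then $dg/g$ defines a surjection $\cN\to\cO$, contrary to the inequality just proved. This gives (i).
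\end{proof}

\section{Proof of Theorem~\ref{t.main} via rational surfaces in the central fiber}

Until the final proof, we assume that $M\not\simeq X$ and use the notation of Proposition~\ref{p.group}.

\subsection{Ruled surfaces}

For $\beta\colon\bP^1\to M$, let $m(\beta)=(m_1\geq\dots\geq m_n)$ be the splitting type of $\beta^*T_M$. A nonconstant $\beta$ is \emph{free} if $m_n\geq0$. Rational curves through a very general point are free. A free curve has positive degree, and it has arbitrarily small deformations which pass through a very general point and avoid $\Sigma$. The proofs in \cite[II.3]{Ko} apply to Moishezon manifolds.

On $\mathbb R^n$ consider the symmetric bilinear form
$$(v,v')=\sum v_iv_i'-\frac{\kappa}{r^2}\Bigl(\sum v_i\Bigr)\Bigl(\sum v_i'\Bigr).$$
It is positive definite, since $r^2>n\kappa$. For a curve $\beta$ of degree $d$ put
$$\|\beta\|^2=\|m(\beta)\|^2=\sum m_i^2-\kappa d^2 .$$
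This is a positive integer when $\beta$ is free, and by semicontinuity it does not increase under small deformations. It will play the role that the degree plays on a projective manifold.

\begin{lem}\label{l.ruled}
Let $e\geq2$, and let $\Gamma$ be a section of the Hirzebruch surface $\mathbb F_e$ with $\Gamma^2=e$. Let $f\colon\mathbb F_e\dashrightarrow M$ be meromorphic, and holomorphic near $\Gamma$. Suppose that the restriction $C$ of $f$ to a general fiber is free, and put $\beta=f|_\Gamma$. Then $\|C\|<\|\beta\|$.
\end{lem}

\begin{proof}
Resolve $f$ by blowups $S\to\mathbb F_e$ away from $\Gamma$, and put $E=f^*T_M$. Let $F$ be the class of a fiber, and let $E_i$ be the total transforms of the exceptional curves. The classes $\Gamma$, $\Gamma-eF$, $E_i$ form an orthogonal basis of $\Pic(S)\otimes\mathbb Q$, with squares $e$, $-e$, $-1$. Hence every divisor $D$ satisfies
\begin{equation}\label{e.square}
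D^2=2(D\cdot F)(D\cdot\Gamma)-e(D\cdot F)^2-\sum(D\cdot E_i)^2 .
\end{equation}

Let $E_{\geq p}\subset E$ be the saturated subsheaf which restricts on a general fiber to the sum of the summands of degree at least $p$. We consider the nonzero quotients $G_p=E_{\geq p}/E_{\geq p+1}$, of rank $n_p$. They satisfy Bogomolov's inequality
$$\delta_p:=c_1(G_p)^2-2n_p\ch_2(G_p)\ \geq\ -\chi\bigl(\mathcal End(G_p^{**})(-\Gamma)\bigr)\ \geq\ 0.$$
Indeed, the last bundle and its Serre dual are sums of copies of $\cO(-1)$ on a general fiber, so they have no sections.

For a class $D$, let $v(D)\in\mathbb R^n$ have the entries $c_1(G_p)\cdot D/n_p$, each repeated $n_p$ times, in decreasing order of $p$. The entries sum to $r\,f^*L\cdot D$, and $v(F)=m(C)$. Apply \eqref{e.square} to the classes $c_1(G_p)$ and $f^*L$, and use $2\ch_2(E)=\kappa(f^*L)^2$. This gives
\begin{equation}\label{e.ruled}
\sum_p\frac{\delta_p}{n_p}+\sum_i\|v(E_i)\|^2=2\bigl(v(F),v(\Gamma)\bigr)-e\|C\|^2 .
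\end{equation}
The bundle $E_{\geq p}|_\Gamma$ injects into $\beta^*T_M$. Its degree is therefore at most the sum of the first $\operatorname{rk}E_{\geq p}$ entries of $m(\beta)$. Summation by parts yields
\begin{equation}\label{e.abel}
2\bigl(v(F),v(\Gamma)\bigr)\le2\bigl(m(C),m(\beta)\bigr)=\|C\|^2+\|\beta\|^2-\|m(C)-m(\beta)\|^2 .
\end{equation}

Suppose that $\|C\|\geq\|\beta\|$. Then \eqref{e.ruled} and \eqref{e.abel} force $e=2$, $m(C)=m(\beta)$, $\delta_p=0$, $v(E_i)=0$, and equality in \eqref{e.abel}. It follows that $E_{\geq p}|_\Gamma$ is the sum of the summands of $\beta^*T_M$ of degree at least $p$. So $G_p|_\Gamma\simeq\cO(p)^{n_p}$ and $c_1(G_p)=n_p\,p(\Gamma-F)$.

The sheaf $G'=G_p(-p(\Gamma-F))$ has $c_1=\ch_2=0$, and it is trivial on $\Gamma$ and on a general fiber. Thus $G'(-\Gamma)$ has $h^0=h^2=\chi=0$, and hence $h^1=0$. The trivialization on $\Gamma$ then extends to an injection $\cO^{n_p}\to G'$, which is an isomorphism because $c_1(G')=0$.

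Let $\sigma$ be the strict transform of the negative section. Since $(\Gamma-F)\cdot\sigma=-1$, the bundle $E|_\sigma$ is an iterated extension of the $\cO(-p)^{n_p}$, where all $p\geq0$. It receives no nonzero map from $T_\sigma=\cO(2)$, so $f$ contracts $\sigma$. But $E|_\sigma$ has negative degree, a contradiction.
\end{proof}

Enlarge $\Sigma$ so that $\cN$ is locally free on $M^\circ$. Let $M'\subset M$ be an $N$-invariant dense Zariski open set on which $\cN$ is a subbundle of $T_M$ and some $|-mK_M|$ is an embedding. For $x\in M^\circ\cup M'$, the kernel of the map from $N$ to the fiber $\cN(x)$ fixes $x$. So $\exp(\xi)x$ is defined for $\xi\in\cN(x)$.

Call a free curve \emph{admissible} if it lies in $M^\circ$ and meets $M'$. If $\beta$ is admissible of degree $d$, then $\beta^*\cN$ is globally generated of rank $k$ and degree $cd$. A nonzero homomorphism $\nu\colon\cO(e)\to\beta^*\cN$ defines a holomorphic map from the total space of $\cO(e)$ to $M$, by
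$$f_{\beta,\nu}(u,\zeta)=\exp(\nu(\zeta))\,\beta(u).$$
It extends meromorphically to $\mathbb F_e$ by Proposition~\ref{p.group}(i). It is generically an immersion, since $\Phi_0$ is constant along orbits and nonconstant along $\beta$.

\begin{prop}\label{p.minimal}
There is an admissible curve $\beta$ such that every summand of $\beta^*\cN$ has degree $0$ or $1$.
\end{prop}

\begin{proof}
Free curves exist: take the closure of a one-dimensional orbit through a very general point. Choose a free curve $\beta$ with $\|\beta\|$ minimal. After a small deformation, it is admissible and passes through a very general point. If $\beta^*\cN$ had a summand $\cO(e)$ with $e\geq2$, Lemma~\ref{l.ruled} applied to the corresponding $f_{\beta,\nu}$ would contradict minimality.
\end{proof}

\subsection{Holomorphic planes}

From now on $e=1$. We identify the total space of $\cO(1)$ with $\bP^2\setminus\{o\}$, so that its fibers are the lines through $o$.

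\begin{prop}\label{p.plane}
Let $\beta$ be admissible of degree $d\le2$, and suppose that $f=f_{\beta,\nu}$ extends holomorphically to $\bP^2$. Then $k\geq3$. If $d=1$, then also $c\le1$.
\end{prop}

\begin{proof}
The pairs near $(\beta,\nu)$ form a manifold $P$ of dimension $n+rd+cd$. The corresponding maps send a small spherical shell around $o$ into a coordinate ball of $M$. By Hartogs' theorem they all extend to $\bP^2$, holomorphically in the parameters. Putting $E=f^*T_M$, we obtain a linear map $T_{(\beta,\nu)}P\to H^0(E)$. It is injective, because $\beta^*\cN\to\beta^*T_M$ is generically injective.

Let $\ell\subset\bP^2$ be the zero section. Every deformation of $\beta$ lifts to $P$, so $H^0(E)\to H^0(E|_\ell)$ is surjective. As $E|_\ell$ is globally generated, the same holds for $E(j)$ whenever $j\geq0$. Hence $H^1(E(-1))$ injects into $H^1(E(j))$ for all $j\ge0$, and therefore vanishes. By Riemann--Roch and \eqref{e.chern},
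\begin{equation}\label{e.plane}
h^0(E(-1))\le\chi(E(-1))=\tfrac12(rd+\kappa d^2).
\end{equation}

The restriction of $f$ to the fiber over $0$ depends only on $(\beta(0),\nu(0))$, which varies in a manifold of dimension $n+k$. Thus $h^0(E(-1))\geq rd+cd-k$, and
$$k\geq cd+\tfrac12(rd-\kappa d^2).$$
The last term is $1+a/2$ for $d=1$ and $3$ for $d=2$. So $k\geq3$.

Let $d=1$. Varying $\nu$ alone gives $c$ independent sections of $E$ which vanish on $\ell$. They define $c$ sections of $E(-1)$ killed by $d\Phi_0$. On the other hand, $\Phi_0\circ f$ is the projection from $o$ followed by $\Phi_0\circ\beta$. So $H^0(T_{\bP^2}(-1))$ gives two sections of $E(-1)$ whose images under $d\Phi_0$ are independent. By \eqref{e.plane}, $c+2\le3a/2\le3$.
\end{proof}

\subsection{Orbits of dimension at most two}

\begin{prop}\label{p.small}
We have $k\geq3$.
\end{prop}

\begin{proof}
Assume $k\le2$. We construct a holomorphic plane that contradicts Proposition~\ref{p.plane}.

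Let $\cH=\Hom(\bP^1,M)$ and let $\mathbb D\subset\bC$ be the closed unit disc. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $K\subset\cH$ be compact, with a compact neighborhood $W$. There is an $\varepsilon>0$ such that a path starting in the interior of $W$ stays in $W$, provided each of its points is $\varepsilon$-close on $\mathbb D$ to an element of $K$.
\end{itemize}
Indeed, by the identity theorem, restriction to $\mathbb D$ sends $K$ and $\partial W$ to disjoint compact sets.

\emph{Step 1: choice of an orbit.} Let $x$ be very general, let $R=\cN(x)$, and let $F$ be the minimal resolution of the normalization of $\overline{Nx}$. It is a smooth projective equivariant compactification of $R$. For $0\ne\xi\in R$, let $C_\xi\in\cH$ be the free curve $u\mapsto\exp(u\xi)x$. We choose a nonzero subspace $R'\subset R$ as follows, using that $\bP^2$ has exactly two structures of equivariant compactification \cite[Section 3]{HT}.
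\begin{enumerate}[label={\rm(\alph*)}]
\item If $F=\bP^k$ and $R$ acts by translations, let $R'=R$.
\item If $F=\bP^2$ with open orbit $(v_1,v_2)\mapsto[1:v_1:v_2+v_1^2/2]$, let $R'=\{v_1=0\}$.
\item Otherwise $F$ is a surface with a ruling $F\to\bP^1$, which is preserved by the connected group $R$. A unipotent subgroup of $\mathrm{PGL}_2$ has dimension at most $1$. Let $R'$ be a line acting trivially on the base.
\end{enumerate}
In each case $C_\xi$ depends continuously on $\xi\in R'\setminus\{0\}$. Fix such a $\xi$, and let $d$ be the degree of $C_\xi$.

\emph{Step 2: limits of sections.} Take admissible curves $\beta_i\to C_\xi$. The sections of $\beta_i^*\cN$ vanishing at $0$ form a subspace of dimension $cd$ of $H^0(\beta_i^*T_M)$. Along a subsequence, these converge to a subspace $\Theta\subset H^0(C_\xi^*T_M)$ of dimension $cd$. Over $\bC$ the curve $C_\xi$ lies in $M'$, and $C_\xi^*\cN=R\otimes\cO$. So each $\nu\in\Theta$ is a polynomial map $\bC\to R$ with $\nu(0)=0$. We claim that
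\begin{equation}\label{e.linear}
\nu(u)=u\xi'\quad\text{for some }\xi'\in R'.
\end{equation}

Write $\nu=\lim\nu_i$. The paths $\tau\mapsto\exp(\tau\nu_i)\beta_i$ in $\cH$ converge on $\mathbb D$ to the maps $g_\tau(u)=\exp(u\xi+\tau\nu(u))x$. By $(*)$, for any compact neighborhood $W$ of $C_\xi$, they stay in $W$ for small $\tau\geq0$ and large $i$. Hence $g_\tau\in W$ for small $\tau$. In other words, $g_\tau\to C_\xi$ in $\cH$ as $\tau\to0$.

In cases (a) and (b) the map $F\to M$ is finite, so $g_\tau$ is a parametrized line in $\bP^k$ for small $\tau$. This gives \eqref{e.linear}. In case (c), the cycles $g_\tau$ in $F$ converge to the fiber $C_\xi$ plus curves contracted by the minimal resolution, on which $K_F$ is nonnegative. So $-K_F\cdot g_\tau\le2$. The curves $g_\tau$ meet the open orbit, hence are free in $F$. They are therefore birational onto their images and have trivial normal bundle. As they all pass through $x$, their image is constant, and \eqref{e.linear} follows again.

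In particular $cd\le\dim R'\le2$, so $d\le2$.

\emph{Step 3: the plane.} Fix $0\ne\nu=\lim\nu_i$ in $\Theta$, with $\nu(u)=u\xi'$. Changing signs if necessary, we may assume $\xi+\tau\xi'\ne0$ for all real $\tau\geq0$. Put $\xi_\tau=(\xi+\tau\xi')/(1+\tau)$. Then $K=\{C_{\xi_\tau}\mid\tau\in[0,\infty]\}$ is compact. Consider the paths
$$g_{i,\tau}(u)=\exp\Bigl(\tau\nu_i\Bigl(\frac u{1+\tau}\Bigr)\Bigr)\,\beta_i\Bigl(\frac u{1+\tau}\Bigr),\qquad\tau\in[0,\infty).$$
Since $\nu_i(u)/u\to\xi'$ uniformly on $\mathbb D$, we have $g_{i,\tau}\to C_{\xi_\tau}$ on $\mathbb D$ as $i\to\infty$, uniformly in $\tau$. By $(*)$, for a fixed large $i$ the whole path lies in a compact subset of $\cH$. As $\tau\to\infty$, it converges on $\mathbb D$, and hence in $\cH$, to the orbit $u\mapsto\exp(u\nu_i'(0))\beta_i(0)$.

Regard $\nu_i$ as a map $\cO(1)\to\beta_i^*\cN$, and let $f=f_{\beta_i,\nu_i}$. The maps $g_{i,\tau}$ are the restrictions of $f$ to lines which converge to the fiber $\ell_0$ over $0$, and their limit in $\cH$ is $f|_{\ell_0}$. Their areas for a Hermitian metric on $M$ thus converge to the area of $f|_{\ell_0}$. If $o$ were a point of indeterminacy, the total transform of $\ell_0$ in a resolution would contain an exceptional curve not contracted by $f$, and the limit of the areas would be larger. So $f$ is holomorphic on $\bP^2$. Since $d\le2$, Proposition~\ref{p.plane} gives $k\ge3$, a contradiction.
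\end{proof}

\subsection{Orbits of dimension at least three}\label{s.large}

As $k\geq3$, Proposition~\ref{p.group}(iii) gives $c\geq2$ and $2c>k$. Let $\beta$ be as in Proposition~\ref{p.minimal}. Its degree $d$ satisfies $cd\le k$, so $d=1$ and $\beta^*\cN=\cO(1)^c\oplus\cO^{k-c}$. The map $\Phi_0\circ\beta$ embeds $\bP^1$ as a line, and $d\Phi_0$ kills $\cN$. Hence the natural map
\begin{equation}\label{e.inclusion}
T_{\bP^1}\oplus\cO(1)^c\longrightarrow\beta^*T_M
\end{equation}
is generically injective, and its kernel at any point is contained in $\cO(1)^c$. The target is globally generated of degree $r$, so $r\geq c+2\geq4$. This already excludes $a=1$. For $a=2$ it leaves two possibilities:
\begin{enumerate}[label={\rm(\Roman*)}]
\item $\beta^*T_M=\cO(2)\oplus\cO(1)^3\oplus\cO^4$;
\item $\beta^*T_M=\cO(2)^2\oplus\cO(1)\oplus\cO^5$ and $c=2$.
\end{enumerate}

\begin{prop}\label{p.basepoint}
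Let $\nu\colon\cO(1)\to\beta^*\cN$ be nonzero, and let $f=f_{\beta,\nu}$. In case {\rm(I)}, $f$ is holomorphic on $\bP^2$. In case {\rm(II)}, $f$ contracts no line through $o$.
\end{prop}

\begin{proof}
If $f$ is holomorphic, then $f^*L=\cO(1)$ and there is nothing to prove. Otherwise let $\rho\colon S\to\bP^2$ be a minimal sequence of blowups resolving $f$. Let $H$ be the pullback of a line and $E_1,\dots,E_s$ the total transforms of the exceptional curves. The last curve $E_s$ is not contracted by $f$. Write
$$f^*L=H-\sum j_iE_i,\qquad E=f^*T_M,\qquad \cE=(\rho_*E)^{**}.$$
The sheaf $\cE$ is locally free, and $df$ gives an injection $T_{\bP^2}\to\cE$.

Restriction to lines shows that $h^2(\cE(-2))=0$ and $h^0(\cE(-3))=0$. So $b:=h^0(\cE(-2))$ is at most $2$. In case (I) we have $b=0$, because a section of $\cE(-2)$ would be tangent to every general line through a general point.

For integers $\epsilon_i$, put
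$$D=\sum\epsilon_iE_i,\qquad\cG=\rho_*E(D)\subset\cE,\qquad\lambda=\length(\cE/\cG)+\length R^1\rho_*E(D).$$
Then $\chi(E(D-2H))=\chi(\cE(-2))-\lambda\le b-\lambda$. With $(n,r,\kappa)=(8,5,1)$, the Riemann--Roch formula gives $\chi(E(D-2H))=-2+\sum\phi_i$, where
$$\phi_i=5j_i\bigl(\epsilon_i-\tfrac12\bigr)-4\epsilon_i(\epsilon_i-1)-\tfrac12j_i^2=\tfrac{17}{16}j_i^2+1-4\bigl(\epsilon_i-\tfrac12-\tfrac58j_i\bigr)^2 .$$
Therefore
\begin{equation}\label{e.bound}
\lambda+\sum\phi_i\le2+b\le4 .
\end{equation}
The $\epsilon_i$ can be chosen so that $\phi_i\geq\frac{17}{16}j_i^2$. Hence $|j_i|\le1$ for all $i$. From now on take $\epsilon_i=1$ if $j_i=1$, and $\epsilon_i=0$ otherwise. Then $\phi_i=2|j_i|$.

The exact sequence
$$0\to\cG\to\rho_*E(D+E_s)\to H^0\bigl(E|_{E_s}(-\epsilon_s-1)\bigr)\to R^1\rho_*E(D)$$
and the inclusion $\rho_*E(D+E_s)\subset\cE$ show that $\lambda\geq h^0(E|_{E_s}(-\epsilon_s-1))$. Since $E|_{E_s}$ contains $T_{E_s}=\cO(2)$, we get $\lambda\geq1$. If $j_s=0$, we get $\lambda\geq3$ by Lemma~\ref{l.central}(iii).

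In case (I), inequality \eqref{e.bound} reads $\lambda+2\sum|j_i|\le2$. As $\lambda\ge1$, all $j_i$ vanish. But then $\lambda\geq3$, a contradiction.

In case (II), suppose that $f$ contracts a line through $o$. Its strict transform has degree $0$, so $j_i=1$ for some $i$. By \eqref{e.bound} and $\lambda\geq1$, all the other $j_l$ vanish. Thus $D=E_i$ and $\lambda\le2$. A general line through $o$ has degree $1-j_1>0$, so $i\neq1$. Choose $l<i$ such that the center of the $i$-th blowup lies on the strict transform of the $l$-th exceptional curve. The strict transform $\Gamma\subset S$ of that curve has $f^*L\cdot\Gamma=-1$. It is not contracted by $f$, and it is not a component of $D$.

We claim that $df(\partial)\notin\cG$ for every germ of vector field $\partial$ at $o$ with $\partial(o)\neq0$. Choose coordinates $x,y$ centered at $o$ with $\partial=\partial_y$. Near a general point of $\Gamma$, let $g$ be the pullback of a local function on $M$ which is nonconstant on $\Gamma$. Along $\Gamma$ we have
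$$\operatorname{ord}(dx\wedge dg)=\operatorname{ord}x-1,\qquad\operatorname{ord}(dx\wedge dy)\geq\operatorname{ord}x+\operatorname{ord}y-1 .$$
So $\partial_yg=(dx\wedge dg)/(dx\wedge dy)$ has a pole along $\Gamma$, which proves the claim.

By the claim, the image of $T_{\bP^2}$ in $\cE/\cG$ surjects onto the two-dimensional fiber $T_{\bP^2}(o)$. Since $\length(\cE/\cG)\le2$, the module $\cE/\cG$ is identified with this fiber. The map of fibers $T_{\bP^2}(o)\to\cE(o)$ then has a left inverse. So $f$ is an immersion on a punctured neighborhood of $o$, and cannot contract a line through $o$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem~\ref{t.main}]
First consider a family $\cX\to\Delta$ as above, and suppose that $M\not\simeq X$. By Proposition~\ref{p.small} and the discussion opening Section~\ref{s.large}, we have $c\geq2$ and an admissible curve $\beta$ of degree $1$, of type (I) or (II).

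In case (I), Proposition~\ref{p.basepoint} gives a holomorphic plane. Then $c\le1$ by Proposition~\ref{p.plane}, a contradiction.

In case (II), the map \eqref{e.inclusion} sends a bundle of rank $3$ and degree $4$ into $\cO(2)^2\oplus\cO(1)$, which has degree $5$. So it has a kernel at some point $u_0$, and this kernel lies in $\cO(1)^2$. Choose $\nu\colon\cO(1)\to\cO(1)^2$ whose value at $u_0$ is a nonzero vector of the kernel. This vector is represented by an element of $N$ which vanishes at $\beta(u_0)$. Hence $f_{\beta,\nu}$ contracts the fiber over $u_0$, contrary to Proposition~\ref{p.basepoint}. Therefore $M\simeq X$.

Now take any smooth family with a fiber isomorphic to $X$. We have $H^1(X,T_X)=0$ (see \cite{BFM} and \cite[Section 2.3]{CFL}). By semicontinuity, the fibers with $H^1(T)\ne0$ lie over a proper closed analytic subset of the base. Its complement is connected, and the isomorphism class of the fiber is locally constant there. So all fibers over the complement are isomorphic to $X$. Any other point of the base is the center of a disc which meets the analytic subset only at that point, and the first part of the proof applies.
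\end{proof}

\end{document}
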